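\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\T}{{\cal T}}
\newcommand{\U}{{\cal U}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\M}{{\cal M}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\crit}{{\rm crit}}
\newcommand{\rest}{\upharpoonright}

\begin{document}
\setcounter{section}{-1}

\begin{center}
{\Large \bf Wadge's lemma at the even levels\\ of the projective hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

We prove that at the even levels of the projective hierarchy Wadge's lemma
gives back determinacy with no loss of complexity, granted a large cardinal
hypothesis which is too weak to give that determinacy by itself.

We work in {\sf ZFC}. Pointclasses are boldface unless a parameter is
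displayed. {\em Wadge's lemma for} $\Gamma$ says that for all
$A,B\in\Gamma$, either $A$ is a continuous preimage of $B$ or
${\mathbb R}\setminus B$ is a continuous preimage of $A$. It is an old
question whether Wadge's lemma for $\Pi^1_m$ implies $\Pi^1_m$ determinacy
(see \cite{andretta} for background). Harrington \cite{harrington} showed
that it does for $m=1$, and Hjorth \cite{hjorth}, using Steel's core model,
showed that it does for $m=2$. We deal with $m=4,6,\dots$.

\begin{theorem}\label{main}
Let $n>0$ be even. Suppose that there are $n$ Woodin cardinals with a
measurable cardinal above them, or merely that

$(*)_n$ \ every real belongs to a $\Sigma^1_{n+2}$ correct transitive model
of {\sf ZFC} which has such cardinals.

\noindent Then the following are equivalent.

(a) Every $\Pi^1_{n+2}$ set is determined.

(b) Wadge's lemma holds for $\Pi^1_{n+2}$.

(c) If $B$ is $\Pi^1_{n+2}$ but not $\Sigma^1_{n+2}$, then every
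$\Pi^1_{n+2}$ set is the preimage of $B$ under a $\Delta^1_{n+2}$ function.
\end{theorem}

The hypothesis $(*)_n$ does not imply (a), since it holds in $M_{n+1}$. It
does follow from (a), as the models $M_{n+1}(x)$ show (cf.~\cite{MSW}). So
for even $n>0$, $\Pi^1_{n+2}$ determinacy is equivalent in {\sf ZFC} to the
conjunction of $(*)_n$ and (b). Note that (c) holds if any two sets in
$\Pi^1_{n+2}\setminus\Sigma^1_{n+2}$ are Borel isomorphic.

The proof rests on Schindler's discovery \cite{schindler} that the core
model $K$ can exist in a universe with Woodin cardinals, and that countably
closed ultrapowers of such a universe act on $K$ as iterations. We use the
Woodin cardinals to build the towers of ultrapowers of Martin and Steel
\cite{PD}. The limit of such a tower need not be countably closed. The new
point is that if the critical points grow fast enough, then the limit still
acts as an iteration on a long initial segment of $K$. It follows that if
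(a) fails, then the set of mice is a counterexample to (c).

The plan of extracting a set of intermediate Wadge degree from the core
model is Hjorth's. Our lower bound for the ranks of mice is a descendant of
Steel's computation of $u_2$ in \cite[\S 7]{CMIP}, and it uses the proof of
the Kunen--Martin theorem. The idea of covering a projective set by the
images of one tree under iteration maps goes back to work of Hjorth, Steel,
and Woodin on direct limits of mice.

Theorem \ref{main} falls short of a full answer to the question in two
respects. We do not know how to derive $(*)_n$ from (b), and our argument
does not apply to odd levels.

For the following definitions fix an even $n>0$ and a real $a$.
``Premouse'' means $a$-premouse in the sense of \cite{FSIT}.

\begin{defn}\label{mouse}
A {\em candidate} is a countable passive $(n+1)$-small premouse which
satisfies ${\sf ZFC}^-$, has a largest cardinal, and has no Woodin
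cardinals.

A {\em mouse} is a candidate for which the good player has a winning
strategy in the following iteration game. There are $\omega$ rounds, each
producing a countable normal tree. Each round after the first starts from a
candidate, chosen by the bad player, which is an initial segment of the
last model of the previous round. The good player picks the branches. She
must ensure that all models are well-founded, that there are only finitely
many drops along the main line, and that the final direct limit is
well-founded.

We write ${\mathbb M}_a$ for the set of reals which code mice.
\end{defn}

\begin{defn}
Let $\T$ be a countable normal tree of limit length. Then $\Q(\T)$ is the
least initial segment of $M_n(\M(\T))$ over which $\delta(\T)$ definably
fails to be Woodin, if there is one. A tree $\T$ is {\em guided} if
$\Q(\T\rest\lambda)\trianglelefteq\M^\T_\lambda$ for every limit
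$\lambda<\lh(\T)$.

A {\em guided iteration map} $i\colon P\rightarrow P'$ is the embedding
along the main branch of a countable guided normal tree on $P$ with last
model $P'$, where this branch does not drop.
\end{defn}

\begin{defn}
Let $P$, $P'$ be mice, and let $\xi\in P$ and $\xi'\in P'$ be ordinals. We
write $(P',\xi')\sqsubset(P,\xi)$ if there is a guided iteration map
$i\colon P\rightarrow P'$ with $\xi'<i(\xi)$.
\end{defn}

\section{The construction.}

The standing hypotheses of this section are as follows. The number $n>0$ is
even, $\delta=\delta_1<\dots<\delta_n$ are Woodin cardinals,
$\Omega>\delta_n$ is measurable, and $a$ is a real such that some
$\Delta^1_{n+2}(a)$ set is not determined. Our goal is to construct mice of
large $\sqsubset$-rank.

We shall use the following standard facts (cf.~\cite{projective} and
\cite{MSW}). The evenness of $n$ matters here.

\bigskip
{\bf F}${}_1. \ $ $M_n^\#(N)$ exists for all transitive $N\in V_\delta$,
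and the operator $N\mapsto M_n^\#(N)$ is preserved by collapsing elementary
submodels. If $N$ is countable and $g\subset{\rm Col}(\omega,N)$ is generic
over $M_n(N)$, then $M_n(N)[g]$ is $\Sigma^1_{n+2}$ correct.

\bigskip
{\bf F}${}_2. \ $ Let $Q$ be a countable premouse with a cutpoint $\gamma$.
Suppose that $Q$ is $n$-small above $\gamma$, is $\gamma$-sound, and
projects to $\gamma$ or below. Then $Q\trianglelefteq M_n(Q|\gamma)$ if and
only if $Q$ is $\omega_1$-iterable above $\gamma$. This condition is
$\Sigma^1_{n+2}$ in the codes.

\bigskip
We now prove four statements, {\bf A}${}_1$ through {\bf A}${}_4$. The
first two are folklore.

\bigskip
{\bf A}${}_1. \ $ There is no countable premouse $N$ whose height is Woodin
in $M_n(N)$. In particular, $\Q(\T)$ always exists, and $M_{n+1}^\#(a)$
does not exist.

\bigskip
{\sc Proof} of {\bf A}${}_1$. Suppose that the height $\gamma$ of $N$ is
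Woodin in $W=M_n(N)$. Let $g\subset{\rm Col}(\omega,\gamma)$ be generic
over $W$, and let $A$ be any $\Delta^1_{n+2}(a)$ set. In $W[g]$,
$\Delta^1_n$ determinacy holds, so $A$ and its complement have
$\Sigma^1_{n+2}(a)$ scales \cite[6C]{DST}. The trees $T_0$, $T_1$ of these
scales are in $W$ by homogeneity, and they project to complements in every
${\rm Col}(\omega,\gamma)$-extension of $W$.

As $\gamma$ is Woodin in $W$, it follows from \cite[\S 6]{neeman} that
$p[T_0]$ is determined in $W$. Let $\sigma\in W$ be a winning strategy, say
for I. The tree searching for a play by $\sigma$ together with a witness
that this play is in $p[T_1]$ is well-founded. Hence $\sigma$ wins $A$ in
$W[g]$, and by {\bf F}${}_1$ it does so in $V$. This contradicts the choice
of $a$. \hfill $\square$ ({\bf A}${}_1$)

\bigskip
{\bf A}${}_2. \ $ (i) ${\mathbb M}_a$ is $\Pi^1_{n+2}(a)$, being guided is
$\Sigma^1_{n+2}(a)$ in the codes, and $\sqsubset$ is well-founded.

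(ii) Let $\T$ be a countable guided tree on a mouse. Any candidate which
embeds elementarily into an initial segment of the last model of $\T$ is a
mouse.

(iii) Any two mice can be compared by countable guided trees.

\bigskip
{\sc Proof} of {\bf A}${}_2$. Let $b$ be the branch which some winning
strategy picks for a tree $\T$ on a candidate. Since candidates have a
largest cardinal and no Woodin cardinals, the $\Q$-structure $\Q(b,\T)$
exists. It satisfies the hypotheses of {\bf F}${}_2$ at $\delta(\T)$, and
it is iterable above $\delta(\T)$. So $\Q(b,\T)=\Q(\T)$. By the branch
uniqueness theorem \cite[\S 6]{outline}, at most one cofinal branch has
this property. Hence a candidate is a mouse if and only if the good player
wins by always choosing this branch.

By {\bf F}${}_2$, the relation $Q=\Q(\T)$ is $\Sigma^1_{n+2}(a)$ in the
codes. The same therefore holds of being guided, and of being a countable
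guided run of the game in which the good player loses or cannot move. This
gives the complexity of ${\mathbb M}_a$. An infinite $\sqsubset$-descending
sequence would be a guided run with an ill-founded direct limit. This
proves (i), and (ii) follows by copying.

For (iii) it suffices, by the comparison lemma, to see that a guided tree
$\T$ of length $\omega_1$ has a cofinal branch. Let $H$ be the transitive
collapse of a countable elementary submodel of a large $H_\theta$ which
contains $\T$, and let $\alpha=\omega_1^H$. Then $\T$ collapses to
$\T\rest\alpha$, and $\Q(\T\rest\alpha)\in H$ by {\bf F}${}_1$. The branch
$[0,\alpha)_T$ is the only cofinal branch of $\T\rest\alpha$ with this
$\Q$-structure. By $\Sigma^1_1$ absoluteness and the homogeneity of the
collapse, it belongs to $H$. Now use elementarity.
\hfill $\square$ ({\bf A}${}_2$)

\bigskip
By {\bf A}${}_1$, the construction of \cite{schindler} can be carried out
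over $a$. Let $K$ be the resulting core model of height $\Omega$, and let
$\Sigma$ be its partial iteration strategy. We need two of its properties.

\bigskip
{\bf F}${}_3. \ $ Let $j\colon V\rightarrow N$ be the ultrapower by a
(possibly long) extender in $V_\delta$ with countably closed support, where
$N$ is transitive. Then there is a normal tree on $K$ according to $\Sigma$
whose last model is $j(K)$, whose main branch does not drop, and whose
iteration map is $j\rest K$.

\bigskip
{\bf F}${}_4. \ $ Let $\eta<\delta$ be measurable. Then $\eta^{+K}=\eta^+$,
and every countable premouse which embeds elementarily into $K|\eta^+$ is a
mouse.

\bigskip
{\bf F}${}_3$ is Lemma 2.1 of the arXiv version of \cite{schindler}; see
also \cite{iterates}. As to {\bf F}${}_4$, $K|\eta$ is the core model of
height $\eta$, so it computes $\alpha^+$ correctly for almost all $\alpha$
with respect to a normal measure on $\eta$ \cite[\S 5]{CMIP}. If $j$ is the
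ultrapower by this measure, then $\eta^{+j(K)}=\eta^+$, and by
{\bf F}${}_3$ the models $K$ and $j(K)$ have the same subsets of $\eta$.
Moreover, $K|\delta$ is $(n+1)$-small, has no Woodin cardinals, and embeds
into $K^c$. So its countable hulls are iterable by \cite[\S 9]{CMIP} and
\cite{schindler}.

The Woodin cardinals also give us the following form of the Martin--Steel
theorem. An {\em index} is a pair $p=(s,u)$ with $s\in{}^k\omega$ and
$u\in{}^k\delta$ for some $k<\omega$. Indices are ordered by extension.

\bigskip
{\bf F}${}_5. \ $ Let $C$ be $\Pi^1_{n+1}$. There are a tree $S^*$ with
$p[S^*]=C$, a commuting system of elementary embeddings
$j_{pq}\colon N_p\rightarrow N_q$ between inner models, with
$N_\emptyset=V$, and finite sequences $t_p$, such that the following hold
for all indices $p=(s,u)$.

(a) $j_{\emptyset p}$ is the ultrapower by an extender $E_p\in V_\delta$
with countably closed support.

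(b) If $q=(s^\frown m,u^\frown\alpha)$, then $\crit(j_{pq})>\alpha$.

(c) $(s,t_p)\in j_{\emptyset p}(S^*)$, and $j_{pq}(t_p)\subset t_q$
whenever $q$ extends $p$.

(d) If $y\in C$ and $f\in{}^\omega\delta$, then the direct limit of the
models $N_{(y\rest k,f\rest k)}$ is well-founded.

\bigskip
This is the system built in \cite[\S 5]{PD} from a $\delta^+$-homogeneous
tree for a $\Pi^1_n$ set which projects to ${\mathbb R}\setminus C$. The
coordinate $u$ and clause (b) are not recorded there, so we explain them.
The model $N_p$ is the last model of an iteration tree of length $2k+1$.
One passes to $N_q$ by two applications of the One-Step Lemma. The first
produces an ordinal $\kappa^*$, and the second produces an extender with
critical point $\kappa^*$, which is applied to $N_p$. The One-Step Lemma
provides $\kappa^*$ above any prescribed bound less than $\delta$, and we
take this bound to be at least $\alpha$. Along each $(y,f)$ we thus get a
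run of the construction of \cite{PD}, whose even branch is the sequence in
(d).

Fix $C$ and such a system. The measurable cardinals are stationary in
$\delta$, so we may fix a measurable $\eta<\delta$ such that
$E_{(s,u)}\in V_\eta$ whenever $u\in{}^{<\omega}\eta$. For each such
$p=(s,u)$, the node $(s,t_p)$ is represented in the ultrapower by a
function into $S^*$ whose domain is in $V_\eta$. Let $S$ be the subtree of
$S^*$ generated by the ranges of these functions. Then
$${\rm Card}(S)\leq\eta,\qquad p[S]\subset C,\qquad
(s,t_p)\in j_{\emptyset p}(S)\ \mbox{ for all such } p.$$

Let $\Theta$ be a strong limit cardinal of cofinality greater than $\Omega$
such that $V_\Theta$ is sufficiently elementary in $V$. Call an elementary
$\pi\colon M\rightarrow V_\Theta$ {\em good} if $M$ is countable and
transitive and ${\rm ran}(\pi)$ contains $a$, $K$, $\eta$, $S$, and the
system of finite iteration trees just described. We write $K^M$, $\eta^M$,
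$S^M$, and $P^M$ for the preimages of $K$, $\eta$, $S$, and $K|\eta^+$. By
{\bf F}${}_4$, $P^M$ is a mouse whose largest cardinal is $\eta^M$.

The next statement is the heart of the matter. The real $y$ in it need not
belong to $M$.

\bigskip
{\bf A}${}_3. \ $ Let $\pi\colon M\rightarrow V_\Theta$ be good, and let
$y\in C$. There are a good $\pi'\colon M'\rightarrow V_\Theta$ and an
elementary $i\colon M\rightarrow M'$ such that $\pi'\circ i=\pi$,
$y\in p[S^{M'}]$, and $i\rest P^M\colon P^M\rightarrow P^{M'}$ is a guided
iteration map.

\bigskip
{\sc Proof} of {\bf A}${}_3$. Working outside $M$, we recursively choose
$\eta_0<\eta_1<\dots$ cofinal in $\eta^M$. Given
$p_k=(y\rest k,(\eta_0,\dots,\eta_{k-1}))$, we take $\eta_k$ to be
inaccessible in $M$ and so large that $E^M_{p_k}\in V^M_{\eta_k}$.

Let $M_k=(N_{p_k})^M$, and let $i_{kl}\colon M_k\rightarrow M_l$ be the
maps of the system of $M$. Let $M'$ be the direct limit, with maps
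$i_{k\omega}$, and set $i=i_{0\omega}$. By {\bf F}${}_5$ (b) and the
inaccessibility of the $\eta_l$,
\begin{equation}\label{fast}
\crit(i_{kl})>\eta_k\ \mbox{ for } k<l,\qquad
i_{0k}(\eta_l)=\eta_l\ \mbox{ for all } k,l.
\end{equation}

\bigskip
{\bf Claim 1.} $M'$ is well-founded, there is an elementary
$\pi'\colon M'\rightarrow V_\Theta$ with $\pi'\circ i=\pi$, and
$y\in p[i(S^M)]$.

\bigskip
{\sc Proof} of Claim 1. Let $j\colon V\rightarrow N$ be the direct limit of
the models $N_{\pi(p_k)}$. By {\bf F}${}_5$ (d) we may take $N$ to be
transitive. The maps $\pi\rest M_k$ commute with the two systems, so they
induce an elementary $\sigma\colon M'\rightarrow j(V_\Theta)$ with
$\sigma\circ i=j\circ\pi=j(\pi)$. In particular $M'$ is well-founded, and
we take it to be transitive.

Both $M'$ and $i$ are hereditarily countable, so they are fixed by $j$. By
the absoluteness of well-foundedness, $N$ contains an elementary
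$\sigma'\colon M'\rightarrow j(V_\Theta)$ with $\sigma'\circ i=j(\pi)$. The
elementarity of $j$ now yields $\pi'$. Finally, by {\bf F}${}_5$ (c), the
union of the sequences $i_{k\omega}(t^M_{p_k})$ witnesses that
$y\in p[i(S^M)]$. \hfill $\square$ (Claim 1)

\bigskip
Apply {\bf F}${}_3$ inside $M$. For each $k$ we get a normal tree $\T_k$ on
$K^M$, according to $\Sigma^M$, with last model $K_k=i_{0k}(K^M)$ and
iteration map $i_{0k}\rest K^M$. Let $\alpha_k$ be the least $\alpha$ such
that either $\alpha+1=\lh(\T_k)$ or $\lh(E^{\T_k}_\alpha)\geq\eta_k$.

\bigskip
{\bf Claim 2.} Let $k\leq l$. Then
$\T_l\rest(\alpha_k+1)=\T_k\rest(\alpha_k+1)$, $\alpha_k$ lies on the main
branch of $\T_l$, and $\pi^{\T_l}_{\alpha_k\infty}\rest\eta_k={\rm id}$.

\bigskip
{\sc Proof} of Claim 2. In a normal tree, $E_\alpha$ is the least
disagreement between $\M_\alpha$ and the last model. By (\ref{fast}) we
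have $K_l|\eta_k=K_k|\eta_k$, and both trees follow $\Sigma^M$. By
induction, therefore, the two trees agree for as long as either of them
uses an extender of length less than $\eta_k$. This gives the first
assertion. It also shows that, for $\gamma+1<\lh(\T_l)$,
\begin{equation}\label{lengths}
\lh(E^{\T_l}_\gamma)\geq\eta_k\ \Longleftrightarrow\ \gamma\geq\alpha_k.
\end{equation}

Let $E$ be used on the main branch of $\T_l$, say applied to $\M_\beta$,
and suppose that $\mu=\crit(E)<\eta_k$. Then, by (\ref{fast}),
$$\lh(E)\ \leq\ \pi^{\T_l}_{\beta\infty}(\mu^{+\M_\beta})\ \leq\
i_{0l}(\mu^{+M})\ <\ \eta_k.$$
So every extender on the main branch whose length is at least $\eta_k$ has
critical point at least $\eta_k$.

Branches are closed, so there is a largest $\beta\leq\alpha_k$ on the main
branch of $\T_l$. If $\beta$ is the last index of $\T_l$, then
$\beta=\alpha_k$. Otherwise let $\gamma+1$ be the next point on the branch.
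Then $\gamma\geq\alpha_k$, so by (\ref{lengths}), the previous paragraph,
and normality,
$$\eta_k\leq\crit(E^{\T_l}_\gamma)<\lh(E^{\T_l}_\beta).$$
By (\ref{lengths}) again, $\beta=\alpha_k$. All extenders used on the
branch after $\alpha_k$ have length at least $\eta_k$, and hence critical
point at least $\eta_k$. \hfill $\square$ (Claim 2)

\bigskip
Write $P=P^M$. The trees $\T_k\rest(\alpha_k+1)$ use only extenders of
length less than $\eta^M$, and the height of $P$ is regular in $K^M$. We
may therefore regard them as trees on $P$. Let
$e_k\colon P\rightarrow P_k$ be the embedding along $[0,\alpha_k]$. By Claim
2 these trees extend one another, and the $\alpha_k$ lie on a common
branch. The branch embeddings $e_{kl}\colon P_k\rightarrow P_l$ are the
identity on $\eta_k$.

Let $\U$ be the union of these trees. If the $\alpha_k$ are not eventually
constant, we add to $\U$ the cofinal branch which they generate. In either
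case the last model of $\U$ is the direct limit $P_\omega$ of the $P_k$.
Let $e\colon P\rightarrow P_\omega$ be the iteration map.

\bigskip
{\bf Claim 3.} $P_\omega=i(P)$ and $e=i\rest P$.

\bigskip
{\sc Proof} of Claim 3. Set
$$\tau_k=i_{k\omega}\circ\pi^{\T_k}_{\alpha_k\infty}\rest P_k\ \colon\
P_k\rightarrow i(P).$$
Then $\tau_k\circ e_k=i\rest P$ and $\tau_k\rest\eta_k={\rm id}$. Every
element of $P_k$ has the form $e_k(h)(b)$ with $h\in P$ and
$b\in[\eta_k]^{<\omega}$. Both $\tau_k$ and $\tau_l\circ e_{kl}$ send this
element to $i(h)(b)$, so the two maps are equal. We thus get an elementary
$\tau\colon P_\omega\rightarrow i(P)$ with $\tau\circ e=i\rest P$ and
$\eta^M\subset{\rm ran}(\tau)$. It remains to see that $\tau$ is onto.

Each $i_{0k}$ is given by an extender in $V^M_{\eta^M}$. So it is
continuous at $\eta^M$ and at $(\eta^M)^{+M}=P\cap{\rm OR}$, and the same
then holds of $i$. By (\ref{fast}), $i$ fixes every $\eta_l$. Hence
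$i(\eta^M)=\eta^M$.

Now let $z\in i(P)$. By continuity, $z\in i(P|\xi)$ for some $\xi\in P$. As
$\eta^M$ is the largest cardinal of $P$, there is a surjection $h\in P$
from $\eta^M$ onto $P|\xi$. Then $z=i(h)(\zeta)$ for some
$\zeta<i(\eta^M)=\eta^M$, and so $z\in{\rm ran}(\tau)$.
\hfill $\square$ (Claim 3)

\bigskip
We must still check that $\U$ is guided. Its $\Q$-structures will be
supplied by its last model $P'=i(P)$, which is a mouse by Claim 1 and
{\bf F}${}_4$.

Let $\lambda<\lh(\U)$ be a limit ordinal, and set
$\gamma=\delta(\U\rest\lambda)\leq\eta^M$. Then
$P'|\gamma=\M(\U\rest\lambda)$, and $\gamma$ is a cardinal of $P'$ which is
not Woodin in $P'$. Let $Q$ be the least level of $P'$ over which $\gamma$
definably fails to be Woodin. Since $P'$ is $(n+1)$-small and iterable,
{\bf F}${}_2$ gives $Q=\Q(\U\rest\lambda)$. If $\lambda$ is the last index
of $\U$, we are done. If not, then $\lh(E^\U_\lambda)$ is a cardinal of
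$P'$ above $\gamma$, and $\M^\U_\lambda$ agrees with $P'$ below it. As $Q$
has height less than $\gamma^{+P'}$, we get $Q\trianglelefteq\M^\U_\lambda$.
\hfill $\square$ ({\bf A}${}_3$)

\bigskip
{\bf A}${}_4. \ $ Let $\prec$ be a well-founded $\Sigma^1_{n+2}$ relation
on ${\mathbb R}$. There are a mouse $P$ and an ordinal $\xi\in P$ such that
the $\sqsubset$-rank of $(P,\xi)$ is at least the $\prec$-rank of every
real.

\bigskip
{\sc Proof} of {\bf A}${}_4$. Regard each real $y$ as a triple
$((y)_0,(y)_1,(y)_2)$. Choose a $\Pi^1_{n+1}$ set $C$ such that $v\prec w$
if and only if there is $y\in C$ with $(y)_0=v$ and $(y)_1=w$. Let $\eta$,
$S$, and $\Theta$ be as above for this $C$.

Call a sequence $(y_m)$ of reals {\em linked} if $(y_{m+1})_1=(y_m)_0$ for
all relevant $m$. Let $D$ be the tree of finite linked sequences from $C$.
Then $D$ is well-founded, and the rank of its root is at least the
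$\prec$-rank of every real.

Let $W$ be the set of all finite sequences $((s_m,t_m)\colon m<k)$ such
that each $(s_m,t_m)$ is a node of $S$ of length $k$, and the $s_m$ can be
extended to a linked sequence of reals. Put $w'<_W w$ if $w'$ is longer
than $w$ and each entry of $w$ is extended by the corresponding entry of
$w'$. An infinite $<_W$-descending sequence would yield an infinite linked
sequence from $p[S]\subset C$. So $<_W$ is well-founded. Since
${\rm Card}(W)\leq\eta$, its rank function $r$ takes values in $\eta^+$.
Both $W$ and $r$ are definable from $S$.

By recursion on the length of $d=(y_0,\dots,y_{k-1})\in D$, we choose a
good $\pi_d\colon M_d\rightarrow V_\Theta$ and functions $f^d_m$, $m<k$,
such that $(y_m,f^d_m)$ is a branch through $S^{M_d}$. Let $\pi_\emptyset$
be any good embedding. If $d'=d^\frown y\in D$, apply {\bf A}${}_3$ to
$\pi_d$ and $y$ to get $\pi_{d'}$ and $i\colon M_d\rightarrow M_{d'}$. Set
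$f^{d'}_m=i\circ f^d_m$ for $m<k$, and let $f^{d'}_k$ witness that
$y\in p[S^{M_{d'}}]$. Now put
$$w_d=((y_m\rest k,f^d_m\rest k)\colon m<k)\in W^{M_d},\qquad
\xi_d=r^{M_d}(w_d)\in P^{M_d}.$$

For $d$, $d'$, and $i$ as above, $w_{d'}$ lies below $i(w_d)$ in
$W^{M_{d'}}$. Hence $\xi_{d'}<i(\xi_d)$. As $i\rest P^{M_d}$ is a guided
iteration map,
$$(P^{M_{d'}},\xi_{d'})\sqsubset(P^{M_d},\xi_d).$$
So the $\sqsubset$-rank of $(P^{M_\emptyset},\xi_\emptyset)$ is at least
the rank of the root of $D$. \hfill $\square$ ({\bf A}${}_4$)

\section{An intermediate Wadge degree.}

\begin{lemma}\label{intermediate}
Let $n>0$ be even, and suppose that there are $n$ Woodin cardinals with a
measurable cardinal above them. Let $a$ be a real such that some
$\Delta^1_{n+2}(a)$ set is not determined. Then ${\mathbb M}_a$ is
$\Pi^1_{n+2}(a)$, and

(1) ${\mathbb M}_a$ is not $\Sigma^1_{n+2}$,

(2) some $\Pi^1_{n+2}$ set is not the preimage of ${\mathbb M}_a$ under any
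$\Delta^1_{n+2}$ function.
\end{lemma}

{\sc Proof.} The upper bound is {\bf A}${}_2$ (i).

Suppose that (1) fails. By {\bf A}${}_2$ (i), $\sqsubset$ is then a
well-founded relation which is $\Sigma^1_{n+2}$ in the codes. Apply
{\bf A}${}_4$ to this relation. We get a pair $(P,\xi)$ of largest possible
$\sqsubset$-rank. But the trivial tree shows that
$(P,\xi)\sqsubset(P,\xi+1)$, a contradiction.

Suppose that (2) fails. For reals $v$ and $w$, write $v\leq^* w$ if either
$w\notin{\mathbb M}_a$, or else $v$ and $w$ code candidates $P$ and $R$
with the following property: there is a guided iteration map from $P$ into
an initial segment of the last model of a countable guided tree on $R$.
By {\bf A}${}_2$ (i), $\leq^*$ is $\Sigma^1_{n+2}$. By {\bf A}${}_2$ (iii),
any two reals are $\leq^*$-comparable. By {\bf A}${}_2$ (ii),
\begin{equation}\label{select}
\mbox{if } v\leq^* w \mbox{ and at least one of } v,w \mbox{ is in }
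{\mathbb M}_a, \mbox{ then } v\in{\mathbb M}_a.
\end{equation}

Since $n$ is even and $\Delta^1_n$ determinacy holds, $\Sigma^1_{n+2}$ has
the reduction property and lacks the separation property
\cite[4B, 6B]{DST}. Let $Y_0$, $Y_1$ be disjoint $\Sigma^1_{n+2}$ sets
which no $\Delta^1_{n+2}$ set separates. Choose $\Delta^1_{n+2}$ functions
$f_0$, $f_1$ with $f_m^{-1}[{\mathbb M}_a]={\mathbb R}\setminus Y_m$, and
set
$$Z_m=\{x\colon f_m(x)\leq^* f_{1-m}(x)\}.$$
The sets $Z_0$, $Z_1$ are $\Sigma^1_{n+2}$, and they cover ${\mathbb R}$.
For each $x$, at least one of $f_0(x)$, $f_1(x)$ is in ${\mathbb M}_a$, so
$Z_m\cap Y_m=\emptyset$ by (\ref{select}). Reducing $Z_0$ and $Z_1$ now
gives a $\Delta^1_{n+2}$ set which separates $Y_0$ from $Y_1$, a
contradiction. \hfill $\square$

\bigskip
{\sc Proof} of Theorem \ref{main}. If (a) holds, then $M_{n+1}^\#(x)$
exists and is $\omega_1$-iterable for every real $x$ \cite{MSW}. By
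\cite{optimal}, all Boolean combinations of $\Pi^1_{n+2}$ sets are then
determined. These include the Wadge games needed for (b).

Assume (b), and let $A$ and $B$ be $\Pi^1_{n+2}$, with $B$ not
$\Sigma^1_{n+2}$. Then ${\mathbb R}\setminus B$ is not a continuous
preimage of $A$. So $A$ is a continuous preimage of $B$, and (c) holds.

Finally, assume that (c) holds and (a) fails. As $n+2$ is even, a theorem
of Martin (see \cite{KS}) says that $\Delta^1_{n+2}$ determinacy implies
$\Pi^1_{n+2}$ determinacy. So there are a real $a$ and an undetermined
$\Delta^1_{n+2}(a)$ set $A$.

The proof of {\bf A}${}_2$ gives a fixed $\Pi^1_{n+2}(a)$ formula which
defines ${\mathbb M}_a$ under the hypotheses of Section 1. Let $B$ be the
set which this formula defines in $V$. By (c), either $B$ is
$\Sigma^1_{n+2}$, or a $\Delta^1_{n+2}$ function reduces the standard
universal $\Pi^1_{n+2}$ set to $B$. Whichever alternative holds, it is
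expressed by a $\Pi^1_{n+3}$ statement about $a$ and some real $x$.

Let $N$ be a model as in $(*)_n$ which contains $a$ and $x$. (If $V$ has
the large cardinals, take $N=V$.) Since $N$ is $\Sigma^1_{n+2}$ correct,
true $\Pi^1_{n+3}$ statements about its reals hold in $N$. So the same
alternative holds in $N$, and $A\cap N$ is $\Delta^1_{n+2}(a)$ in $N$.
Moreover, $A\cap N$ is undetermined in $N$, because being a winning
strategy for $A$ is a $\Pi^1_{n+2}(a)$ property. This contradicts Lemma
\ref{intermediate}, applied in $N$. \hfill $\square$

\end{document}
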